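\documentclass[10pt,letterpaper]{article}
\usepackage{geometry,amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\g}{\mathfrak g}
\newcommand{\cB}{\mathcal B}
\newcommand{\cS}{\mathcal S}
\newcommand{\cG}{\mathcal G}
\newcommand{\cW}{\mathcal W}
\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\newcommand{\cL}{\mathcal L}
\newcommand{\ad}{\operatorname{ad}}

\begin{document}

\begin{center}
{\Large\bf Hamiltonian integrability of the complete\\[1mm]
$AdS_3\times S^3\times S^3\times S^1$ superstring to all orders in fermions}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\subsection*{Abstract}
\begin{quote}
Sundin and Wulff found a Lax connection for the Green-Schwarz string in $AdS_3\times S^3\times S^3\times S^1$, flat through quadratic order in fermions, without fixing kappa-symmetry. We prove that the conserved charges of this string are in involution, to all orders in the 32 fermions and again without gauge fixing. The Lax matrix obeys a Maillet bracket on the whole phase space. The traces of its monodromy commute with the constraints and with each other. The same holds in $AdS_3\times S^3\times T^4$, in $AdS_4\times\mathbb{CP}^3$ and in $AdS_2\times S^2\times T^6$, where no supercoset describes the full string. These statements follow from a theorem for general bosonic type II backgrounds, whose only input is a Lax connection at quadratic order with non-degenerate poles.
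\end{quote}

\tableofcontents

\section{Introduction}

In \cite{SW} Sundin and Wulff constructed a one-parameter family of connections for the type IIA string in $AdS_3\times S^3\times S^3\times S^1$ and showed that it is flat through quadratic order in fermions. Their purpose was to go beyond the supercoset description \cite{BPR,BSZ}, which rests on a kappa-symmetry gauge that is singular for some string configurations. The same problem occurs in $AdS_4\times\mathbb{CP}^3$ \cite{SoW}. In $AdS_2\times S^2\times T^6$ the supercoset is only a truncation \cite{STWZ}. For these two spaces the connection was found to all orders in the coset fermions and to second order in the others in \cite{CSW}. Wulff later treated backgrounds with NSNS flux at quadratic order \cite{W14}, and all supersymmetric symmetric spaces with RR flux to second order in the non-coset fermions \cite{W15}. In \cite{W14} he also stated the expectation that there are no obstructions at higher orders.

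A flat connection gives conserved charges, but integrability in the Hamiltonian sense also requires that they Poisson commute. For $AdS_5\times S^5$ this was proved by Magro \cite{Magro}, who added constraints to the Lax matrix and found a bracket of Maillet's form \cite{Maillet}; see also \cite{MSN,Vicedo}. That calculation uses the $\mathbb Z_4$-graded currents of a supercoset. To our knowledge involution has not been established for a Green-Schwarz string with non-coset fermions. Two things stand in the way. The Dirac bracket of two fermions has no fermionic factor, so a truncated Lax connection does not determine the brackets even to the order at which it is known. There is also no current algebra from which to guess an $r$-matrix.

Here we prove involution for the complete string. We write flatness as one equation in superspace and solve it to all orders. The Poisson bracket of two solutions then turns out to obey the linearization of the same equation. We show that at generic spectral parameters this linear problem has only pure gauge solutions, and the gauge parameter supplies the $r$-matrix. Neither step needs the explicit supergeometry.

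Several ingredients come from earlier work. Target-space conditions for the Lax pairs of bosonic sigma models were written in \cite{Moh}. Reading superspace constraints as flatness along pure spinors goes back to \cite{Howe}. In the pure spinor string, Berkovits located the obstruction to non-local charges in cohomology at ghost number two \cite{Berk}, and Mikhailov related the $AdS_5\times S^5$ Lax pair to the super-Yang-Mills constraints \cite{Mik}. The bracket of general sigma model currents is that of Alekseev and Strobl \cite{AS}.

Section 2 contains the superspace equation, the assumptions and the theorem, and checks the assumptions for the backgrounds of \cite{SW}. Section 3 completes the Lax connection. Section 4 computes the Poisson brackets and proves involution. Two calculations with differential forms are given in the appendices.

\section{Flat connections for the Green-Schwarz string}

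\subsection{The action and the superspace constraints}

We consider a type IIA or IIB superspace with coordinates $Z=(x,\theta)$ and supervielbeins $E^A=(E^a,E^\alpha,E^{\hat\alpha})$. We call $E^\alpha$ an L leg and $E^{\hat\alpha}$ an R leg of a form. The exterior derivative acts from the left, wedge products are implicit and coefficients are complex. Quantities valued in a superalgebra are taken Grassmann even, so that they obey the usual sign rules.

Let $\tau^a=c\,E^\alpha\gamma^a_{\alpha\beta}E^\beta$ and $\hat\tau^a=c\,E^{\hat\alpha}\gamma^a_{\hat\alpha\hat\beta}E^{\hat\beta}$, where $c\neq0$ fixes the normalization of the spinors. The Fierz identity reads $\tau_a\tau^a=0=\hat\tau_a\hat\tau^a$. We use the supergravity constraints in the form \cite{W13,TW}
\begin{equation}\label{con}
\nabla E^a=\tau^a+\hat\tau^a\,,\qquad H=dB=E_a(\tau^a-\hat\tau^a)+\tfrac16H_{abc}E^aE^bE^c\,.
\end{equation}
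We need one more property of the torsion found there: the part of $\nabla E^\alpha$ with two spinor legs is of type LL, and that of $\nabla E^{\hat\alpha}$ is of type RR. The background is assumed to be bosonic, meaning that the gravitini and dilatini vanish at $\theta=0$. We use a Wess-Zumino gauge, in which the geometry is invariant under reversing the signs of $\theta$ and of the spinor vielbeins. A vertical bar denotes the value at $\theta=0$.

With $G=E^a\otimes E_a$ and $\partial_\pm=\partial_0\pm\partial_\sigma$, the action in conformal gauge is
\begin{equation}\label{action}
S=\tfrac12\int d^2\sigma\,(G+B)(\partial_+Z,\partial_-Z)\,.
\end{equation}
Its variation along a vector field $u$ is $\frac12\int\cE(u)$, where
\begin{equation}\label{EL}
\cE(u)=(\cL_uG+\iota_uH)(\partial_+Z,\partial_-Z)-\partial_+G(u,\partial_-Z)-\partial_-G(u,\partial_+Z)\,.
\end{equation}
This expression contains no derivatives of $u$. Writing $E^A_\pm=E^A(\partial_\pm Z)$, the fermionic equations and the Virasoro constraints are
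\begin{equation}\label{feom}
E_-^a(\gamma_aE_+)_\alpha=0\,,\qquad E_+^a(\gamma_aE_-)_{\hat\alpha}=0\,,\qquad E^a_\pm E_{a\pm}=0\,.
\end{equation}

\subsection{The Lax equation in superspace}

Let $\g$ be a finite-dimensional Lie superalgebra. Take a $\g$-valued one-form $A$ and a $\g$-valued vector field $K$ on superspace, and put $K^\flat=K_aE^a$. We study worldsheet connections of the form
\begin{equation}\label{L}
L=A+*K^\flat\,,\qquad L_\pm=A^\pm(\partial_\pm Z)\,,\qquad A^\pm=A\pm K^\flat\,.
\end{equation}
The spinor components of $K$ do not appear in $L$, but they will appear in the Hamiltonian Lax matrix. Let $F=dA+AA$. We write $D$ and $D^\pm$ for the Lorentz covariant derivatives with gauge fields $A$ and $A^\pm$. From now on $\cL_K=D\iota_K+\iota_KD$ is the gauge covariant Lie derivative. Define
\begin{gather}
\cB=F-\iota_KH-K^\flat K^\flat=\cS+\cB_aE^a+\tfrac12\cB_{ab}E^aE^b\,,\qquad
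\cG_a=(DK_a)_{\rm sp}+\iota_K(\tau_a+\hat\tau_a)\,,\nonumber\\
\Delta^\pm_a=\cB_a\pm\cG_a\,,\qquad \cW_{ab}=\cB_{ab}-D_aK_b-D_bK_a\,.\label{defects}
\end{gather}
The label ``sp'' selects the part with only spinor legs, and $\cS$ and $\cB_a$ are of this kind. We call $\cS$, $\Delta^\pm_a$ and $\cW_{ab}$ the \emph{defects}.

From (\ref{con}) we have
\begin{equation}\label{LG}
(\cL_KG)(u,v)=\cG_a(u)v^a+\cG_a(v)u^a+(D_aK_b+D_bK_a)u^av^b\,.
\end{equation}
The curvature of $L$ is $(F-K^\flat K^\flat)(\partial_+Z,\partial_-Z)-D_+K^\flat(\partial_-Z)-D_-K^\flat(\partial_+Z)$, where $D_\pm$ is the pullback of $D$. Comparing with (\ref{EL}) gives the off-shell identity
\begin{multline}\label{curv}
\partial_+L_--\partial_-L_++[L_+,L_-]=\cE(K)+\cS(\partial_+Z,\partial_-Z)\\
+\Delta^-_a(\partial_+Z)E^a_--\Delta^+_a(\partial_-Z)E^a_++\cW_{ab}E^a_+E^b_-\,.
\end{multline}

The defects are not independent. In appendix A we show that, for any $A$ and $K$,
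\begin{align}
(D\cS)_{\rm sp}&=\Delta^-_a\tau^a+\Delta^+_a\hat\tau^a\,,\label{B1}\\
\cW_{ab}E^a\tau^b&=\big[D^+(\cS+\Delta^+_aE^a)\big]_{\rm vLL}\,,\label{B2}
\end{align}
where vLL is the part with one vector leg and two L legs. Now suppose that
\begin{equation}\label{lax}
F=\iota_KH+K^\flat K^\flat\,.
\end{equation}
Then $\cS=0$ and $\Delta^\pm_a=\pm\cG_a$. The LLR and LRR parts of (\ref{B1}) give $\cG_a=0$, and (\ref{B2}) gives $\cW_{ab}=0$. Thus (\ref{lax}) is equivalent to the vanishing of all defects. It implies that $\cL_KG=0$ and that $L$ is flat on-shell. For abelian $\g$ it says that $K$ generates a superisometry with conserved one-form $L$.

\subsection{Assumptions and results}

Suppose we are given a family $L^{[2]}(z)$ of the form (\ref{L}), with $z$ on a connected Riemann surface. We make three assumptions.
\begin{enumerate}
\item $A$ and $K_a$ are finite sums of smooth superfields multiplied by meromorphic functions of $z$. The spinor components of $A$ vanish at $\theta=0$.
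\item At any point where the equations of motion and the Virasoro constraints hold, the curvature of $L^{[2]}$ is at least cubic in $\theta$ and its derivatives.
\item $A^+_a|$ has a pole at a point $z_+$ where $A^-_a|$ is regular, and $A^-_a|$ has a pole at a point $z_-$. For each sign and each $x$, no non-zero element of $\g$ commutes with all ten leading Laurent coefficients $P^\pm_a(x)$.
\end{enumerate}
The background need not be symmetric, and it may carry NSNS flux.

Let $P_M$ be the canonical momenta of the closed string. For a vector field $u$ put $p(u)=u^MP_M+B(u,Z')$, where $Z'=\partial_\sigma Z$. The Legendre transform of (\ref{action}) gives $p(u)=G(u,\partial_0Z)$. The constraints are therefore the 32 spinor components of $p$ together with the Virasoro constraints.

\medskip\noindent{\bf Theorem.} {\it Under assumptions 1--3 the following statements hold.
\begin{enumerate}
\item[(a)] Equation (\ref{lax}) has a solution, with no new poles in $z$, for which $L-L^{[2]}$ is at least cubic in fermions.
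\item[(b)] The Lax matrix $U=A(Z')+p(K)$, which equals $L_\sigma$ on the constraint surface, satisfies
\begin{equation}\label{maillet}
\{U_1(\sigma;z),U_2(\sigma';w)\}=\big(\partial_\sigma+\ad U_1\big)\big(R_{12}\,\delta_{\sigma\sigma'}\big)-\big(\partial_{\sigma'}+\ad U_2\big)\big(R_{21}\,\delta_{\sigma\sigma'}\big)
\end{equation}
without use of the constraints. Here $R_{12}(Z;z,w)$ is a $\g\otimes\g$-valued superfield, meromorphic in $z$ and $w$, and $R_{21}$ is obtained from it by exchanging the tensor factors and the spectral parameters.
\item[(c)] Let $T(z)=\mathrm P\exp(-\oint U d\sigma)$ in any finite-dimensional representation. The charges $\operatorname{str}T(z)^j$ commute with all constraints on the constraint surface, and
\begin{equation}\label{inv}
\{\operatorname{str}T(z)^j,\operatorname{str}T(w)^k\}=0\,.
\end{equation}
\end{enumerate}}

By (c) the charges are conserved and kappa-invariant. Their Dirac brackets also vanish in every admissible gauge, because for such functions the Dirac and Poisson brackets agree on the constraint surface \cite{HT}.

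\subsubsection*{The $AdS$ backgrounds}

We use the following result from section 2.3 of \cite{SW}. Consider the type IIA backgrounds with RR flux
\begin{equation}\label{table}
\begin{array}{l|c}
 &\g\\ \hline
AdS_3\times S^3\times S^3\times S^1&\mathfrak d(2,1;\alpha)\oplus\mathfrak d(2,1;\alpha)\\
AdS_3\times S^3\times T^4&\mathfrak{psu}(1,1|2)\oplus\mathfrak{psu}(1,1|2)\\
AdS_4\times\mathbb{CP}^3&\mathfrak{osp}(6|4)\\
AdS_2\times S^2\times T^6\ \text{(the three flux choices of \cite{SW})}&\mathfrak{psu}(1,1|2)
\end{array}
\end{equation}
Let $k_a$ be the algebra-valued Killing vectors, which obey $\nabla_ak_b=[k_a,k_b]$, and let $e^a$ be the bosonic vielbeins. Then
\begin{equation}\label{seed}
L^{[2]}=\alpha_1e^ak_a+\alpha_2*J_{\mathcal B}+\alpha_2(\alpha_2+\alpha_1*)J^{ab}\nabla_ak_b-\alpha_2(\beta_1-\beta_2*)J_{susy}
\end{equation}
is flat on-shell through quadratic order. Here $J_{\mathcal B}$ and $J_{susy}$ are the Noether currents of the bosonic and fermionic isometries, and $J^{ab}$ is the coefficient of $\nabla_ak_b$ in $J_{\mathcal B}$. The relations among the parameters are solved by
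\begin{equation}
\alpha_1=\tfrac12(z-z^{-1})^2\,,\quad\alpha_2=\tfrac12(z^2-z^{-2})\,,\quad\beta_1=-\tfrac12(z-z^{-1})\,,\quad\beta_2=\tfrac12(z+z^{-1})\,.
\end{equation}
Translations of the flat directions are central. We divide them out, which leaves the algebras listed in (\ref{table}).

It remains to check assumptions 1 and 3. The currents $J^{ab}$ and $J_{susy}$ are combinations of $e^a$ and $*e^a$. The only term in (\ref{seed}) that contains $*d\theta$ completes $\alpha_2*e^ak_a$ to $\alpha_2*E^ak_a$. Hence (\ref{seed}) has the form (\ref{L}) to quadratic order. Every $d\theta$ is accompanied by a $\theta$, and the coefficients are Laurent polynomials in $z$, so assumption 1 holds. Further,
\begin{equation}\label{bos}
A^\pm_a|=(z^{\pm2}-1)\,k_a\,,
\end{equation}
with poles at $z_+=\infty$ and $z_-=0$. At each point the $k_a$ generate the even part of $\g$. This subalgebra is semisimple and has no singlet in the odd part, so assumption 3 holds. \emph{The theorem therefore applies to the complete string in every background of (\ref{table}).}

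\section{The Lax connection beyond quadratic order}

In this section we prove (a). We first describe the cohomology that controls the expansion in $\theta$, since it will be needed again for the $r$-matrix.

\subsection{Weights and pure spinor cohomology}

Give weight one to $\theta$ and to spinor legs, weight two to $E^a$, and weight zero to functions of $x$. A superscript $(n)$ denotes the part of weight $n$. In a bosonic background $d=d_0+d_2+d_4+\dots$, where $d_j$ raises the weight by $j$. The leading term is
\begin{equation}
d_0\theta^\alpha=E^\alpha\,,\qquad d_0\theta^{\hat\alpha}=E^{\hat\alpha}\,,\qquad d_0E^a=\tau^a+\hat\tau^a\,,
\end{equation}
and it annihilates functions of $x$ and spinor legs. On forms with only spinor legs, $d_0$ has no cohomology at positive weight, by the Poincar\'e lemma in $\theta$.

The forms $E^a$, $\tau^a$ and $\hat\tau^a$ generate an ideal $I$. It is closed under $d$, as shown at the start of appendix A. Forms modulo $I$ make up the pure spinor complex, with differential $Q=Q_0+Q_2+\dots$. By the torsion property stated below (\ref{con}), $Q$ adds either one L leg or one R leg and never removes a leg of either kind.

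With respect to $Q_0$ the complex is the tensor product of functions of $x$, an L factor and an R factor. The cohomology of each factor is known \cite{CNT,CR}:
\begin{equation}\label{coh}
\begin{array}{l|c|cc|cc|c}
\text{form degree}&0&1&1&2&2&3\\
\text{weight}&0&2&3&5&6&8\\
\text{dimension}&1&10&16&16&10&1
\end{array}
\end{equation}
This is equivalent to the minimal free resolution of the ideal of the ten quadrics $\tau^a$. Its second step says that linear forms $\ell_a$ in $E^\alpha$ with $\ell_a\tau^a=0$ are of the form $\ell_a=\iota_\xi\tau_a$ for a spinor $\xi$.

Choose representatives $\nu_I$ of degree one and $\mu_P$ of degree two for the L factor, and hatted ones for the R factor. The ten $\nu_I$ of weight two are called $\nu^a$ and are normalized by $d_0\nu^a=\tau^a$. The cohomology of the product then has the basis $\nu_I,\hat\nu_I$ in degree one and $\nu_I\hat\nu_J,\mu_P,\hat\mu_P$ in degree two. We choose all representatives and primitives Lorentz covariantly, so that the constructions below are global.

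Let $\cA$ be the image of $A$ in the complex. It has no term of weight one. Whenever $\cS^{(2)}=0$, the definition (\ref{defects}) gives $d_0\cA^{(2)}=-A^-_a|\tau^a-A^+_a|\hat\tau^a$. Hence $\cA^{(2)}=-A^-_a|\nu^a-A^+_a|\hat\nu^a$ up to an exact term.

Now let $\Phi$ take values in a $\g$-module, obey $(Q+\cA)\Phi=0$ and start at weight $n$. Then $\Phi^{(n)}$ is $Q_0$-closed. The same equation at weight $n+2$, read in $Q_0$-cohomology, is
\begin{equation}\label{next}
\big(A^-_a|\,\nu^a+A^+_a|\,\hat\nu^a\big)[\Phi^{(n)}]=Q_2[\Phi^{(n)}]\,.
\end{equation}
The term $\Phi^{(n+1)}$ does not enter, because neither $Q$ nor $\cA$ has a part of weight one. On the coefficient functions $Q_2$ acts as a differential operator in $x$ that is \emph{independent of the spectral parameter}. We will not need its explicit form.

\subsection{The defects at low orders}

Changing only the spinor components of $K$ leaves $\cS$ and $\cW$ fixed and gives
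\begin{equation}\label{shiftK}
\delta\Delta^-_a=-2\iota_{\delta K}\tau_a\,,\qquad\delta\Delta^+_a=2\iota_{\delta K}\hat\tau_a\,.
\end{equation}
We claim that these components can be chosen so that the defects of $L^{[2]}$ obey
\begin{equation}\label{start}
\cS=O(\theta)\,,\qquad\Delta^\pm_a=O(\theta^2)\,,\qquad\cW_{ab}=O(\theta^3)\,.
\end{equation}

At a point, $Z$ and $E^A_\pm$ may take any values allowed by (\ref{feom}), since the bosonic equations only fix second derivatives. By assumption 2 the defect terms in (\ref{curv}) are then of cubic order, separately for each degree in the spinor components of $E_\pm$. Null vectors span the vector space, and the spinors annihilated by $v^a\gamma_a$ span the spinor space as the null vector $v$ varies. This gives the estimates for $\cW$ and $\cS$. It also gives those for the R part of $\Delta^-$ and the L part of $\Delta^+$, which multiply unconstrained spinors.

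Through first order in $\theta$, the L part of $\Delta^-$ annihilates every $v^a\psi^\alpha$ with $v^2=0=v^a\gamma_a\psi$. These products span the irreducible space of gamma-traceless vector-spinors. So to this order the L part of $\Delta^-_a$ is $\iota_\xi\tau_a$ for some $\xi$, and (\ref{shiftK}) removes it. The R part of $\Delta^+$ is treated in the same way. This proves (\ref{start}).

We say that the defects start at weight $n$ if
\begin{equation}
\cS=O(\theta^{n-2})\,,\qquad\Delta_a^\pm=O(\theta^{n-3})\,,\qquad\cW_{ab}=O(\theta^{n-4})\,.
\end{equation}
The terms of exactly these orders then obey the leading parts of (\ref{B1}) and (\ref{B2}),
\begin{equation}\label{lead}
d_0\cS=\Delta^-_a\tau^a+\Delta^+_a\hat\tau^a\,,\qquad\cW_{ab}\tau^b=(d_0\Delta^+_a)_{\rm LL}\,.
\end{equation}

For $n=3$ the right-hand side of the first equation vanishes by (\ref{start}). Thus $\cS^{(3)}=-d_0a$, where $a$ has a spinor leg and coefficients of order $\theta^2$. Replacing $A$ by $A+a$ removes $\cS^{(3)}$. It changes $\Delta^\pm$ only at order $\theta^2$. It changes $\cW_{ab}$ only by the torsion $T_{ab}{}^\alpha$, or its hatted counterpart, contracted with $a$, which is $O(\theta^3)$. So (\ref{start}) is preserved, and the same step removes $\cS^{(4)}$. The defects now start at weight five, and still $\cW=O(\theta^3)$.

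\subsection{The induction}

Suppose that the defects start at weight $n\geq5$ and that $\cW=O(\theta^3)$. We allow changes $\delta A=a+a_bE^b$ and $\delta K^\flat$ of weight $n$, and changes of order $\theta^{n-3}$ in the spinor components of $K$. They preserve both suppositions. At weight $n$ they give
\begin{equation}\label{shiftS}
\delta\cS=d_0a+(a_b-\delta K_b)\tau^b+(a_b+\delta K_b)\hat\tau^b\,.
\end{equation}
By (\ref{lead}), $\cS^{(n)}$ is $Q_0$-closed modulo $I$. Using (\ref{shiftS}) we can therefore arrange that
\begin{equation}\label{normal}
\cS^{(n)}=u^{IJ}\nu_I\hat\nu_J+u^P\mu_P+\hat u^P\hat\mu_P\,,
\end{equation}
with coefficients that depend on $x$ and $z$. For $n\geq7$ there are no such terms, by (\ref{coh}). We now show that the coefficients also vanish for $n=5,6$.

Write $d_0\nu_I=\nu_{Ia}(\theta)\tau^a$, and similarly for $\hat\nu_J$. The vector-valued functions $\nu_{Ia}$ are linearly independent, because a combination of the $\nu_I$ that is $d_0$-closed is exact. The LRR part of the first equation in (\ref{lead}) says that the L part of $\Delta^+_a$ is $\pm u^{IJ}\nu_I\hat\nu_{Ja}$. The second equation then gives
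\begin{equation}
\cW_{ab}=\pm u^{IJ}\nu_{Ib}\,\hat\nu_{Ja}
\end{equation}
at order $\theta^{n-4}$, with signs that depend only on Grassmann parities. Since $n-4\leq2$ and $\cW=O(\theta^3)$, we get $u^{IJ}=0$.

For the other terms note that $F=\cS$ modulo $I$. Hence $DF=0$ allows us to apply (\ref{next}) to $\Phi=\cS$. Take the component along $\mu_P\hat\nu^a$. The term $\hat u^P\hat\mu_P$ cannot contribute to it, because it already has two R legs. We obtain
\begin{equation}\label{pole}
[A^+_a|,u^P]=(\mathsf D_au)^P\,,
\end{equation}
where $\mathsf D_a$ is a differential operator in $x$ independent of $z$. Suppose $u\neq0$, and let $u_0(x)$ be its leading Laurent coefficient at $z_+$. The left-hand side of (\ref{pole}) has a term that is more singular than anything on the right, so $[P^+_a,u^P_0]=0$. This contradicts assumption 3, and so $u^P=0$. The component along $\nu^a\hat\mu_P$ and the pole of $A^-$ give $\hat u^P=0$.

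We now have $\cS^{(n)}=0$. In the first equation of (\ref{lead}), the LLR and LRR parts force the R part of $\Delta^-$ and the L part of $\Delta^+$ to vanish. By the statement below (\ref{coh}), the LLL and RRR parts give $\Delta^-_a=\iota_\xi\tau_a$ and $\Delta^+_a=\iota_{\hat\xi}\hat\tau_a$. These are removed by (\ref{shiftK}). The second equation of (\ref{lead}) then says that the leading term of $\cW$ vanishes. The defects start at weight $n+1$, which completes the step.

The induction ends because there are only 32 fermions. All corrections to $L$ are at least cubic in fermions. They are polynomial in the original coefficients and their derivatives along superspace, so they have no new poles in $z$. This proves (a).

\section{Poisson brackets of the conserved charges}

From now on $(A,K)$ is a solution of (\ref{lax}) as in (a).

\subsection{The Lax matrix and the constraints}

For a vector field $u$ and a one-form $a$, both allowed to depend explicitly on $\sigma$, let $J(u,a)=\oint(p(u)+a(Z'))d\sigma$. The canonical brackets give \cite{AS}
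\begin{multline}\label{AS}
\{J(u,a),J(v,b)\}=-\oint d\sigma\,\Big(p([u,v])+H(u,v,Z')\\
+db(u,Z')-da(v,Z')-(\partial b)(u)+(\partial a)(v)\Big)\,,
\end{multline}
where $\partial$ acts on the explicit $\sigma$-dependence.

For a test function $X(\sigma)$ with values in $\g^*$, put $U[X]=\oint\langle X,U\rangle d\sigma$ and define
\begin{equation}
\langle\nabla X,\,\cdot\,\rangle=\langle X',\,\cdot\,\rangle-\langle X,[U,\,\cdot\,]\rangle\,.
\end{equation}
Let $[u,K]_A=[u,K]+[A(u),K]$, where the first bracket is that of vector fields and the second is that of $\g$. Insert $v=\langle X,K\rangle$ and $b=\langle X,A\rangle$ in (\ref{AS}) and replace $X'$ by $\nabla X$. This turns $\iota_udA$ into $\iota_uF$, and by (\ref{lax}) the $H$-terms cancel. We find
\begin{multline}\label{master}
\{J(u,a),U[X]\}=\oint d\sigma\,\Big(\langle\nabla X,A(u)\rangle\\
-\big\langle X,\;p([u,K]_A)+[K^\flat(u),K^\flat(Z')]-da(K,Z')+(\partial a)(K)\big\rangle\Big)\,.
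\end{multline}

The variation of $\operatorname{str}T^j$ is $\oint\langle X,\delta U\rangle$ with $\langle X,\cdot\rangle=-j\operatorname{str}(T(\sigma)^j\,\cdot\,)$, where $T(\sigma)$ is the monodromy based at $\sigma$. This $X$ is smooth and periodic, so brackets of traces need no regularization. Since $T'+[U,T]=0$, it satisfies
\begin{equation}\label{covconst}
\nabla X=0\,.
\end{equation}

We can now check the constraints. The equation $\cL_KG=0$ reads
\begin{equation}\label{kill}
K\big(G(u,v)\big)+G([u,K]_A,v)+G(u,[v,K]_A)=0\,.
\end{equation}
A smeared fermionic constraint is $J(\epsilon,0)$, where $\epsilon$ has only spinor components. Then $K^\flat(\epsilon)=0$, and (\ref{kill}) shows that $[\epsilon,K]_A$ also has only spinor components. By (\ref{master}) and (\ref{covconst}), the bracket with a trace is a combination of fermionic constraints. The Virasoro constraint $p(Z')$ generates reparametrizations of $\sigma$, which leave the traces invariant.

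The remaining constraint is $\mathcal H[N]=\frac12\oint N(p_ap^a+G(Z',Z'))$. At a given point of phase space it has the same differential as $J(Nv,a)$, with $v=p^aE_a$ and $a=NE_b(Z')E^b$. Here $E_a$ is the dual frame, and the coefficients $p^a$ and $E_b(Z')$ are frozen as functions of $\sigma$. On the constraint surface $p([v,K]_A)=G(v,[v,K]_A)$, which vanishes by (\ref{kill}). Also $(\cL_Ka)(Z')=\frac N2(\cL_KG)(Z',Z')=0$, which means that
\begin{equation}
-da(K,Z')+(\partial a)(K)=\partial_\sigma\big(NK^\flat(Z')\big)+[A(Z'),NK^\flat(Z')]\,.
\end{equation}
Since $K^\flat(v)=p(K)$ on the constraint surface, (\ref{master}) becomes there
\begin{equation}
\{\mathcal H[N],U[X]\}=\oint d\sigma\,\big\langle\nabla X,\,N\big(A(v)+K^\flat(Z')\big)\big\rangle\,.
\end{equation}
This vanishes by (\ref{covconst}), which proves the first half of (c).

\subsection{The bracket of two Lax matrices}

Let subscripts 1 and 2 denote the solution at $z$ in the first factor of $\g\otimes\g$ and at $w$ in the second. Write $\iota_i=\iota_{K_i}$. On $\g\otimes\g$ the fields act by the adjoint action in the corresponding factor, and $D$ contains $A_1+A_2$. Apply (\ref{master}) with $u=\langle X,K_1\rangle$ and $a=\langle X,A_1\rangle$, and replace $X'$ by $\nabla X$ as before. This gives
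\begin{equation}\label{UU}
\{U_1[X],U_2[Y]\}=\oint d\sigma\,\Big(\langle X\otimes\nabla Y,\iota_1A_2\rangle-\langle\nabla X\otimes Y,\iota_2A_1\rangle-\langle X\otimes Y,\,p(V)+b(Z')\rangle\Big)\,,
\end{equation}
where
\begin{align}
V&=[K_1,K_2]+[\iota_1A_2,K_2]-[\iota_2A_1,K_1]\,,\nonumber\\
b&=\iota_1\iota_2H+(K_1^\flat-K_2^\flat)\,G(K_1,K_2)\,.\label{Vb}
\end{align}
The vector field $V$ is the gauge covariant commutator of $K_1$ and $K_2$. In appendix B we show that
\begin{equation}\label{lin}
Db=\iota_VH+(K_1^\flat+K_2^\flat)V^\flat\,.
\end{equation}

Equation (\ref{lin}) says that $(A_1+A_2+b,\,K_1+K_2+V)$ solves (\ref{lax}) for the semidirect sum of $\g\oplus\g$ with the abelian ideal $\g\otimes\g$. Any $\g\otimes\g$-valued superfield $\rho$ gives a pure gauge solution,
\begin{equation}\label{triv}
V=(K_1+K_2)\rho\,,\qquad b=D\rho\,.
\end{equation}
The next step is to show that (\ref{Vb}) is of this form.

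\subsection{Existence of the $r$-matrix}

Let $s$ be a local coordinate for $z$ at $z_+$, and let $t$ be one for $w$ at $z_-$. By assumption 3, at $\theta=0$,
\begin{equation}\label{poles}
D^+_a=s^{-m}\big(P^+_a\otimes1+O(s)\big)\,,\qquad D^-_a\big|_{s=0}=t^{-m'}\big(1\otimes P^-_a+O(t)\big)\,,
\end{equation}
with $m,m'\geq1$, and $D^-_a$ is regular in $s$. The leading terms act on different tensor factors and so commute.

The map $\xi\mapsto([P^+_a,\xi])_a$ is injective. Choose a left inverse $\Pi^a$ that is smooth in $x$, and let it act on the first factor. Then
\begin{equation}
\Pi^a(K_1+K_2)_a|=\tfrac12s^{-m}(1+O(s))\,.
\end{equation}
This is invertible for small $s\neq0$, uniformly for $x$ and $w$ in compact sets that avoid the poles in $w$. Define
\begin{equation}\label{rho0}
\rho|=\big(\Pi^a(K_1+K_2)_a|\big)^{-1}\,\Pi^bV_b|\,.
\end{equation}
It is meromorphic in $z$ and $w$. Its Laurent coefficients in $s$ are finite sums of meromorphic functions of $w$ times smooth functions of $x$.

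Fix the rest of $\rho$ by requiring that the spinor components of $b-D\rho$ vanish when contracted with $\theta$. This determines $\rho$ recursively, because $\theta\cdot D$ is the degree operator in $\theta$ plus terms that raise the degree.

Subtract (\ref{triv}) from $(V,b)$ and keep the same names for the remainder. It solves (\ref{lin}), and it obeys
\begin{equation}\label{gauge}
\Pi^aV_a|=0\,,\qquad\theta\cdot b_{\rm sp}=0\,.
\end{equation}
We show in three steps that it vanishes.

\subsubsection*{The vector components at $\theta=0$}

Equation (\ref{lax}) implies $\cW=0$ for any algebra. From (\ref{defects}),
\[
\cW_{ab}|=\nabla_aA^-_b-\nabla_bA^+_a+[A^+_a,A^-_b]-K^cH_{cab}\,.
\]
Apply this to the semidirect sum and put $b^\pm_a=(b_a\pm V_a)|$. The component in $\g\otimes\g$ is
\begin{equation}\label{vec}
D^+_ab^-_b-D^-_bb^+_a=\tfrac12(b^+-b^-)^cH_{cab}\,.
\end{equation}

Suppose that $b^\pm$ are not both zero, and let $s^q$ be the lowest power of $s$ in either of them. All terms in (\ref{vec}) except the first are $O(s^q)$. Since $P^+$ is injective, it follows that $b^-=s^{q+m}v+\dots$, where $v$ may vanish. Hence $b^+=s^qu+\dots$ with $u\neq0$, and (\ref{gauge}) gives $\Pi^au_a=0$. At order $s^q$, equation (\ref{vec}) reads
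\begin{equation}
(P^+_a\otimes1)\,v_b=D^-_b\big|_{s=0}\,u_a+\tfrac12u^cH_{cab}\,.
\end{equation}

Apply the projector $1-P^+\Pi$ to the index $a$ and the first tensor factor. This removes the left-hand side. Let $u_0\neq0$ be the leading Laurent coefficient of $u$ in $t$. The projector is independent of $t$, commutes with $1\otimes P^-_b$ and fixes $u_0$. The most singular term in $t$ therefore gives $(1\otimes P^-_b)u_{0a}=0$, which contradicts assumption 3. So $b^\pm_a=0$.

\subsubsection*{The spinor components of $b$}

Modulo $I$, equation (\ref{lin}) is $(Q+\cA_1+\cA_2)b_{\rm sp}=0$. Suppose that $b_{\rm sp}\neq0$ starts at weight $n$. Its leading term cannot be exact. Indeed, if it were $d_0\phi$, then (\ref{gauge}) would give $n\phi=0$. By (\ref{coh}) only $n=2$ and $n=3$ are possible.

For $n=2$, the part of (\ref{lin}) with two spinor legs gives $d_0b^{(2)}_{\rm sp}=-b^-_a\tau^a-b^+_a\hat\tau^a=0$. The leading term is then exact, so this case is excluded.

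For $n=3$ the class is $u^I\nu_I+\hat u^I\hat\nu_I$. The components of (\ref{next}) along $\nu_I\hat\nu^a$ and $\nu^a\hat\nu_I$ are
\begin{equation}
(A^+_1+A^+_2)_a|\,u=\mathsf D_a(u,\hat u)\,,\qquad(A^-_1+A^-_2)_a|\,\hat u=\hat{\mathsf D}_a(u,\hat u)\,,
\end{equation}
where the operators on the right are independent of $z$ and $w$. Let $s^q$ be the lowest power of $s$ in $(u,\hat u)$. The first equation gives $u=O(s^{q+m})$, so the coefficient $\hat u_q$ of $s^q$ in $\hat u$ is non-zero. At order $s^q$ the second equation involves $\hat u_q$ alone. Its most singular term in $t$ says that $1\otimes P^-_a$ annihilates the leading coefficient of $\hat u_q$. This again contradicts assumption 3. Hence $b_{\rm sp}=0$.

\subsubsection*{The remaining components}

The part of (\ref{lin}) with two spinor legs is now $b_a(\tau^a+\hat\tau^a)=V_a(\tau^a-\hat\tau^a)$. It gives $b_a=V_a=0$ as superfields. What is left of (\ref{lin}) is $\iota_VH=0$, and by (\ref{con}) this sets the spinor components of $V$ to zero.

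We have proved (\ref{triv}) for small $s\neq0$. By analytic continuation it holds wherever $\rho$ is regular. The solution $\rho$ is unique, because $(K_1+K_2)_a$ is injective at generic $(z,w)$. The pair $(V,b)$ changes sign when the two factors and the two spectral parameters are exchanged, so $\rho$ does too.

\subsection{Involution}

Equation (\ref{triv}) says that $p(V)+b(Z')=(\partial_\sigma+\ad U_1+\ad U_2)\rho$ on the whole phase space. Insert this in (\ref{UU}) and integrate by parts. The result is
\begin{gather}
\{U_1[X],U_2[Y]\}=\oint d\sigma\,\Big(\langle X\otimes\nabla Y,R_{21}\rangle-\langle\nabla X\otimes Y,R_{12}\rangle\Big)\,,\nonumber\\
R_{12}=\iota_2A_1-\rho\,,\qquad R_{21}=\iota_1A_2+\rho\,.\label{R}
\end{gather}
This is the smeared form of (\ref{maillet}), and (b) is proved.

Now fix a point of phase space. The string lies in a compact region, so $R$ is regular along it for an open set of $(z,w)$. On this set (\ref{covconst}) and (\ref{R}) give (\ref{inv}). By (\ref{UU}) the left-hand side of (\ref{inv}) is analytic in $z$ and $w$ away from the poles of $U$. It therefore vanishes for all such $z$ and $w$. This completes the proof of the theorem.

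\subsubsection*{Comparison with the supercoset}

As a check we compute, for the backgrounds (\ref{table}), the part of $\rho|$ with both factors in the even subalgebra. Put $z^2=e^{\xi_1}$, $w^2=e^{\xi_2}$ and $\xi_{12}=\xi_1-\xi_2$. Write the Casimir of the even subalgebra as $C_{\mathfrak p}+C_{\mathfrak h}$, where $C_{\mathfrak p}=k_a\otimes k^a$ and $C_{\mathfrak h}$ belongs to the stabilizer of the point $x$. Let $u_a=[k_a,k_b]\otimes k^b$ and $v_a=k^b\otimes[k_a,k_b]$.

Then $\ad k_a\otimes1$ maps $(C_{\mathfrak p},C_{\mathfrak h})$ to $(u_a,-v_a)$, while $1\otimes\ad k_a$ maps them to $(v_a,-u_a)$. From (\ref{bos}) we have $K_a|=\sinh\xi\,k_a$ and $D_aK_b|=\sinh\xi\cosh\xi\,[k_a,k_b]$. In this block (\ref{Vb}) becomes
\begin{align}
V_a|&=\sinh\xi_1\sinh\xi_2\,(\cosh\xi_1\,u_a-\cosh\xi_2\,v_a)\,,\nonumber\\
b_a|&=\sinh\xi_1\sinh\xi_2\,(\sinh\xi_1\,u_a-\sinh\xi_2\,v_a)\,.
\end{align}
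Both equations in (\ref{triv}) are solved by
\begin{equation}
\rho|=\frac{\sinh\xi_1\sinh\xi_2}{\sinh\xi_{12}}\,\big(\cosh\xi_{12}\,C_{\mathfrak p}+C_{\mathfrak h}\big)\,.
\end{equation}
The residue at $\xi_1=\xi_2$ is $\sinh^2\xi$ times the Casimir. This corresponds to the twist form $d\xi/\sinh^2\xi\propto z^3dz/(1-z^4)^2$ of the supercoset \cite{Vicedo}.

The higher orders in $\theta$ follow from $\rho|$ by integrating $D\rho=b$. Since $A$ and $b$ are Laurent polynomials in the spectral parameters, the fermions produce no new poles at finite non-zero $z$ and $w$. The leading coefficient at any such pole is covariantly constant, so it is determined by its value at $\theta=0$.

\section{Summary}

We have shown that the complete Green-Schwarz string in $AdS_3\times S^3\times S^3\times S^1$, $AdS_3\times S^3\times T^4$, $AdS_4\times\mathbb{CP}^3$ and $AdS_2\times S^2\times T^6$ with RR flux has a family of conserved, kappa-invariant charges in involution. The result holds to all orders in fermions and includes the configurations for which the supercoset gauge is singular. The only input specific to these spaces is the quadratic-order connection of \cite{SW}. Pure spinor cohomology reduces both the flatness and the exchange algebra to finitely many conditions. Those not already settled at quadratic order follow from the poles of the bosonic Lax connection.

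Some questions remain open. The Lax connection and the $r$-matrix are defined by finite recursions, and we have no closed form for them. The $r$-matrix depends on the superspace coordinates, and we do not know whether a gauge transformation can make it constant. We have not shown that the commuting charges are complete in the sense of Liouville. The theorem allows NSNS flux and non-symmetric spaces, but we have not checked its assumptions for the connections of \cite{W14} or for deformed backgrounds. Finally, our analysis is classical and does not address the one-loop regularization ambiguities discussed in \cite{SW}.

\appendix

\section{Derivation of eqs.\ (\ref{B1}) and (\ref{B2})}

We first need two properties of $\nabla\tau^a$. Differentiating the torsion constraint gives $\nabla(\tau^a+\hat\tau^a)=R^a{}_bE^b$, which has no part with only spinor legs. Such a part of $\nabla\tau^a$ would be LLL, and such a part of $\nabla\hat\tau^a$ would be RRR. So both vanish, and in particular the ideal $I$ is closed under $d$.

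Next write $(\nabla\tau_a)_{\rm vLL}=E^bt_{ba}$. Every term of $\nabla\hat\tau^a$ has an R leg, so $t_{ba}=(R_{ab})_{\rm LL}$ is antisymmetric. The part of $dH=0$ with two vector legs and two L legs is $-E^aE^bt_{ba}+\frac12H_{abc}E^aE^b\tau^c=0$. Therefore
\begin{equation}\label{dtau}
(\nabla\tau_a)_{\rm vLL}=\tfrac12H_{abc}E^b\tau^c\,.
\end{equation}

The curvature of $A^+$ is $F^+=F+DK^\flat+K^\flat K^\flat$. We insert $F=\cB+\iota_KH+K^\flat K^\flat$ and use
\begin{align}
\iota_KH&=K_a(\tau^a-\hat\tau^a)+\iota_K(\tau_a-\hat\tau_a)E^a+\tfrac12K^cH_{cab}E^aE^b\,,\nonumber\\
DK^\flat&=K_a(\tau^a+\hat\tau^a)+\big(\cG_a-\iota_K(\tau_a+\hat\tau_a)\big)E^a+D_aK_b\,E^aE^b\,.
\end{align}
This gives
\begin{gather}
F^+=\cS+2K_a\tau^a+(\Delta^+_a-2\iota_K\hat\tau_a)E^a+\tfrac12F^+_{ab}E^aE^b\,,\nonumber\\
F^+_{ab}=\cW_{ab}+2D^+_aK_b+K^cH_{cab}\,.\label{Fplus}
\end{gather}

The part of $D^+F^+=0$ with only spinor legs is
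\begin{equation}
(D\cS)_{\rm sp}+2\big(\cG_a-\iota_K(\tau_a+\hat\tau_a)\big)\tau^a-(\Delta^+_a-2\iota_K\hat\tau_a)(\tau^a+\hat\tau^a)=0\,.
\end{equation}
The Fierz identity gives $\tau^a\iota_K\tau_a=0=\hat\tau^a\iota_K\hat\tau_a$, and the two terms with $\tau^a\iota_K\hat\tau_a$ cancel. Since $\Delta^+_a-2\cG_a=\Delta^-_a$, what remains is (\ref{B1}).

Now take the vLL part. By (\ref{dtau}), the term $2K_a\tau^a$ contributes $(2D^+_aK_b+K^cH_{cab})E^a\tau^b$. The term $\iota_K\hat\tau_aE^a$ contributes nothing, because it has an R leg and $\nabla E^{\hat\alpha}$ has no LL part. The last term of $F^+$ contributes $-F^+_{ab}E^a\tau^b$. By (\ref{Fplus}) these add up to $-\cW_{ab}E^a\tau^b$, and (\ref{B2}) follows.

\section{Derivation of eq.\ (\ref{lin})}

Write $\cL_i=\cL_{K_i}$ and $f=G(K_1,K_2)=\iota_1K_2^\flat=\iota_2K_1^\flat$. We use two identities of Cartan calculus,
\begin{equation}\label{cartan}
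\cL_1\iota_2H=\iota_VH+\iota_2\cL_1H\,,\qquad\cL_1K_2^\flat=V^\flat=-\cL_2K_1^\flat\,.
\end{equation}
The second uses $\cL_iG=0$. Both are gauge covariant and contain no derivatives of $A_i$. It is therefore enough to check them at a point in a gauge where $A_1$ and $A_2$ vanish, and there they are the usual identities. Since $dH=0$, the first one can be written as
\begin{equation}\label{DiiH}
D\iota_1\iota_2H=\iota_VH+\iota_2D\iota_1H-\iota_1D\iota_2H\,.
\end{equation}

Applying $D$ to (\ref{lax}) gives $D\iota_iH=[K_i^\flat,DK_i^\flat]$. With juxtaposition denoting the adjoint action on the corresponding factor, it follows that
\begin{equation}
\iota_2D\iota_1H=-(DK_1^\flat)f-K_1^\flat\,\iota_2DK_1^\flat\,,\qquad
\iota_1D\iota_2H=-(DK_2^\flat)f-K_2^\flat\,\iota_1DK_2^\flat\,.
\end{equation}
The second term of $b$ in (\ref{Vb}) has the derivative
\begin{equation}
D\big((K_1^\flat-K_2^\flat)f\big)=(DK_1^\flat-DK_2^\flat)f-(K_1^\flat-K_2^\flat)Df\,.
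\end{equation}
When this is added to (\ref{DiiH}), the terms with undifferentiated $f$ cancel. We are left with
\begin{equation}
Db=\iota_VH-K_1^\flat\big(\iota_2DK_1^\flat+Df\big)+K_2^\flat\big(\iota_1DK_2^\flat+Df\big)\,.
\end{equation}
The two brackets are $\cL_2K_1^\flat$ and $\cL_1K_2^\flat$. By (\ref{cartan}) the right-hand side is $\iota_VH+(K_1^\flat+K_2^\flat)V^\flat$, which is (\ref{lin}).

\begin{thebibliography}{99}
\bibitem{SW} P.~Sundin and L.~Wulff, \emph{Classical integrability and quantum aspects of the $AdS_3\times S^3\times S^3\times S^1$ superstring}, arXiv:1207.5531.
\bibitem{BPR} I.~Bena, J.~Polchinski and R.~Roiban, \emph{Hidden symmetries of the $AdS_5\times S^5$ superstring}, hep-th/0305116.
\bibitem{BSZ} A.~Babichenko, B.~Stefa\'nski and K.~Zarembo, \emph{Integrability and the $AdS_3/CFT_2$ correspondence}, arXiv:0912.1723.
\bibitem{SoW} D.~Sorokin and L.~Wulff, \emph{Evidence for the classical integrability of the complete $AdS_4\times CP^3$ superstring}, arXiv:1009.3498.
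\bibitem{STWZ} D.~Sorokin, A.~Tseytlin, L.~Wulff and K.~Zarembo, \emph{Superstrings in $AdS_2\times S^2\times T^6$}, arXiv:1104.1793.
\bibitem{CSW} A.~Cagnazzo, D.~Sorokin and L.~Wulff, \emph{More on integrable structures of superstrings in $AdS_4\times CP^3$ and $AdS_2\times S^2\times T^6$ superbackgrounds}, arXiv:1111.4197.
\bibitem{W14} L.~Wulff, \emph{Superisometries and integrability of superstrings}, arXiv:1402.3122.
\bibitem{W15} L.~Wulff, \emph{On integrability of strings on symmetric spaces}, arXiv:1505.03525.
\bibitem{Magro} M.~Magro, \emph{The classical exchange algebra of $AdS_5\times S^5$ string theory}, arXiv:0810.4136.
\bibitem{Maillet} J.-M.~Maillet, \emph{New integrable canonical structures in two-dimensional models}, Nucl.\ Phys.\ B269 (1986) 54.
\bibitem{MSN} A.~Mikhailov and S.~Sch\"afer-Nameki, \emph{Algebra of transfer-matrices and Yang-Baxter equations on the string worldsheet in $AdS_5\times S^5$}, arXiv:0712.4278.
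\bibitem{Vicedo} B.~Vicedo, \emph{Hamiltonian dynamics and the hidden symmetries of the $AdS_5\times S^5$ superstring}, arXiv:0910.0221; \emph{The classical R-matrix of AdS/CFT and its Lie dialgebra structure}, arXiv:1003.1192.
\bibitem{Moh} N.~Mohammedi, \emph{On the geometry of classically integrable two-dimensional non-linear sigma models}, arXiv:0806.0550.
\bibitem{Howe} P.~S.~Howe, \emph{Pure spinor lines in superspace and ten-dimensional supersymmetric theories}, Phys.\ Lett.\ B258 (1991) 141.
\bibitem{Berk} N.~Berkovits, \emph{BRST cohomology and nonlocal conserved charges}, hep-th/0409159.
\bibitem{Mik} A.~Mikhailov, \emph{A generalization of the Lax pair for the pure spinor superstring in $AdS_5\times S^5$}, arXiv:1303.2090.
\bibitem{AS} A.~Alekseev and T.~Strobl, \emph{Current algebras and differential geometry}, hep-th/0410183.
\bibitem{W13} L.~Wulff, \emph{The type II superstring to order $\theta^4$}, arXiv:1304.6422.
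\bibitem{TW} A.~A.~Tseytlin and L.~Wulff, \emph{Kappa-symmetry of superstring sigma model and generalized 10d supergravity equations}, arXiv:1605.04884.
\bibitem{HT} M.~Henneaux and C.~Teitelboim, \emph{Quantization of Gauge Systems}, Princeton University Press (1992).
\bibitem{CNT} M.~Cederwall, B.~E.~W.~Nilsson and D.~Tsimpis, \emph{Spinorial cohomology and maximally supersymmetric theories}, hep-th/0110069.
\bibitem{CR} A.~Corti and M.~Reid, \emph{Weighted Grassmannians}, math/0206011.
\end{thebibliography}

\end{document}
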